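\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\usepackage{amsmath}
\nolinenumbers
\hideLIPIcs

\title{Exact Matching with Arbitrarily Many Colors, up to a Constant per Color}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Design and analysis of algorithms}
\keywords{Exact Matching, Fair Representation, Rounding, Independence Number}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Exact Matching Problem} (EM) asks for a perfect matching with a prescribed number of red edges in a graph whose edges are red or blue. In its extension to $c$ colors, every color $i$ has a target $k_i$, and one looks for a matching with exactly $k_i$ edges of color $i$.

EM is in \textbf{RP} but not known to be in \textbf{P}, and with an unbounded number of colors the problem is \textbf{NP}-complete. For two colors, a deterministic algorithm comes within one edge of the targets. For many colors, the previous bounds on the loss in a single color grow with $c$ or with the targets. This is so even in $K_{q,q}$, where Aharoni, Alon, Berger, Chudnovsky, Kotlar, Loebl and Ziv conjectured that some perfect matching contains at least $\lfloor |E_i|/q\rfloor-1$ edges from every color class $E_i$.

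We remove this dependence. Every fractional matching of every edge-colored graph can be rounded to a matching that loses at most $5$ edges in each color, and fewer than $3$ if the graph is bipartite. This proves the conjecture with $2$ in place of $1$. The rounding takes deterministic time $n^{O(c)}$. It takes polynomial time for all $c$ if a loss of $O(\log n\log 2c)$ per color is allowed. In graphs of independence number $\alpha$ the matching can be made perfect by giving up $O(\alpha^3)$ more edges in total. We do not derandomize EM itself. A polynomial-time algorithm whose total loss is below $\lfloor c/2\rfloor$, for any one value $c\ge2$, would do so.
\end{abstract}

\section{Introduction}

Optimizing a linear function over the matchings of a graph is a classical polynomial-time problem~\cite{edmonds}. Hitting a given value of such a function seems to be much harder. The basic example is the \emph{Exact Matching Problem} (EM) of Papadimitriou and Yannakakis~\cite{py}: given a graph with red and blue edges and an integer $k$, decide whether some perfect matching has exactly $k$ red edges.

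Mulmuley, Vazirani and Vazirani~\cite{mvv} placed EM in \textbf{RP}, and it has been a test case for derandomization ever since. Karzanov~\cite{karzanov} solved it deterministically on complete and complete bipartite graphs. El Maalouly and Steiner~\cite{es} extended this to graphs of bounded (bipartite) independence number. A recent preprint of Du~\cite{du} announces a polynomial-time algorithm for bipartite graphs. For general graphs, Goel~\cite{goel} derives the running time $2^{n^{o(1)}}$ from newly announced lower bounds for the permanent. We use neither preprint.

This paper is about the same question with more colors. An instance of \emph{$c$-color Exact Matching} ($c$-EM) consists of a graph $G$, a partition of its edges into color classes $E_1,\dots,E_c$, and integers $k_1,\dots,k_c\ge 0$. A matching $M$ is \emph{exact} if $|M\cap E_i|=k_i$ for all $i$. EM is the case $c=2$ with $k_1+k_2=n/2$. When $c$ is part of the input the problem is \textbf{NP}-complete~\cite{irt}. Already for $c=3$ on complete graphs it is as hard as EM on all graphs, since the third color can mark the non-edges. It is therefore natural to ask how close to the targets one can get, and how the answer depends on $c$.

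\subparagraph{Previous results on almost exact matchings.}
Given a `Yes' instance of EM, Yuster's deterministic algorithm~\cite{yuster} finds a matching with $k$ red edges that is at most one edge short of being perfect. Aprile and Di Summa~\cite{ads} recently obtained a result of this kind for three colors. For a fixed number of linear constraints, Grandoni, Ravi, Singh and Zenklusen~\cite{grsz} round a fractional matching by repeatedly merging two matchings with a consensus division theorem. The number of edges they lose grows polynomially with the number of constraints. For an unbounded number of colors, constant-factor and bi-criteria approximations are known~\cite{ms,stamoulis}.

\subparagraph{Previous results on dense graphs.}
In complete and complete bipartite graphs the question has also been studied as an extremal problem. Aharoni, Alon, Berger, Chudnovsky, Kotlar, Loebl and Ziv~\cite{fair} made the following conjecture and proved it for $c\le 3$.

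\begin{conjecture}[\cite{fair}]\label{conj:fair}
For every partition $E_1,\dots,E_c$ of the edges of $K_{q,q}$ there is a perfect matching $M$ with $|M\cap E_i|\ge\lfloor |E_i|/q\rfloor-1$ for all $i$.
\end{conjecture}

The Hall-type theorem of Aharoni and Haxell~\cite{ah} gives $\lfloor |E_i|/2q\rfloor$ edges of each color. Alon~\cite{alon}, and Othman and Berger~\cite{ob}, proved bounds with an additive error that grows with $c$. To our knowledge, the conjecture was open with any absolute constant in place of $1$. For complete graphs with equally large color classes, Pardey and Rautenbach~\cite{pr} conjectured that some perfect matching deviates from the fair shares by $O(c^2)$ in total. This was proved by Hogan, Scott and Tsarev~\cite{hst}.

\subparagraph{Our contribution.}
We show that the loss in each color is bounded by an absolute constant, in every graph. Let $P(G)$ be the convex hull of the incidence vectors of all matchings of $G$. We call its points \emph{fractional matchings}.

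\begin{theorem}\label{th:round}
Let $G$ be a graph with color classes $E_1,\dots,E_c$, and let $x\in P(G)$. Then $G$ has a matching $M$ with
\[|M\cap E_i|\ge x(E_i)-5\qquad\text{for all } i.\]
If $G$ is bipartite, it has a matching $M$ with $|M\cap E_i|>x(E_i)-3$ for all $i$. For rational $x$, these matchings can be found deterministically in time $n^{O(c)}$ times a polynomial in the encoding length of $x$.
\end{theorem}

The constant $3$ cannot be lowered below $2$ (\Cref{prop:example}). The theorem also holds with edge weights (\Cref{th:weighted}). Its first consequence extends Yuster's result to any number of colors, although for $c\le3$ the constants in~\cite{yuster,ads} are better.

\begin{theorem}\label{th:almost}
There is a deterministic algorithm for $c$-EM, running in time $n^{O(c)}$, that either correctly reports that no exact matching exists, or outputs a matching with exactly $\max(k_i-5,0)$ edges of each color $i$. On bipartite graphs, $5$ can be replaced by $2$.
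\end{theorem}

Which of the two outcomes occurs is decided by one linear program. So although $c$-EM is \textbf{NP}-complete, polynomial time suffices to tell its `Yes' instances from those in which even the targets $k_i-5$ cannot be met. If a polylogarithmic loss is acceptable, the matching too can be found in polynomial time.

\begin{theorem}\label{th:poly}
There is a deterministic algorithm for $c$-EM, running in time polynomial in $n$ and $c$, that either correctly reports that no exact matching exists, or outputs a matching with at least $k_i-O(\log n\cdot\log 2c)$ and at most $k_i$ edges of each color $i$.
\end{theorem}

Applied to uniform fractional matchings, \Cref{th:round} proves \Cref{conj:fair} up to one edge per color. It also improves the bound of~\cite{hst} from quadratic to linear.

\begin{corollary}\label{cor:fair}
Let $E_1,\dots,E_c$ be any partition of the edges of a graph $G$.
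\begin{itemize}
\item[(a)] If $G$ is bipartite with maximum degree $\Delta\ge1$, it has a matching $M$ with $|M\cap E_i|\ge\lfloor|E_i|/\Delta\rfloor-2$ for all $i$. If $G=K_{q,q}$, then $M$ can be taken to be perfect.
\item[(b)] If $G=K_{2q}$, it has a perfect matching $M$ with $\sum_i\bigl||M\cap E_i|-\frac{|E_i|}{2q-1}\bigr|\le 10c$.
\end{itemize}
\end{corollary}

Finally we return to the graph classes of~\cite{es}. The first phase of the algorithm given there finds, for two colors, a perfect matching whose number of red edges is within $2\cdot4^\alpha$ of the target. We allow any number of colors and make the error polynomial in $\alpha$.

\begin{theorem}\label{th:alpha}
Given a `Yes' instance of $c$-EM with $\sum_ik_i=n/2$ on a graph of independence number $\alpha$, one can find deterministically in time $n^{O(c)}$ a perfect matching $M$ with $|M\cap E_i|\ge k_i-5-d_i$ for all $i$, where $d_i\ge0$ and $\sum_id_i\le2\alpha^3$. On a bipartite graph of bipartite independence number $\beta$, the same holds with $k_i-2-d_i$ and $\sum_id_i\le2\beta^2$.
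\end{theorem}

These results do not put EM in \textbf{P}, and that question remains open. In \Cref{th:reduction} we observe that lowering the total loss in \Cref{th:almost} from $5c$ to below $\lfloor c/2\rfloor$ would settle it.

\subparagraph{Organization of the paper.}
\Cref{sec:prel} fixes notation and states the tools we use. \Cref{sec:round} proves \Cref{th:round}, \Cref{th:almost} and \Cref{cor:fair}. \Cref{sec:poly} proves \Cref{th:poly}, and \Cref{sec:alpha} proves \Cref{th:alpha}. \Cref{sec:limits} discusses how far the losses could be reduced, and \Cref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prel}

Graphs are finite and simple, and $n$ is the number of vertices. We abbreviate perfect matching by PM and identify a set of edges with its incidence vector. For $x\in\mathbb R^E$ and $F\subseteq E$ we write $x(F)=\sum_{e\in F}x_e$.

Edges carry \emph{weights} $w(e)\in[0,1]$, and we set $w_i(x)=\sum_{e\in E_i}w(e)x_e$. For a graph $H$ we write $w_i(H)$ for $w_i(E(H))$. With \emph{unit weights}, $w_i(M)=|M\cap E_i|$. All statements about running times refer to unit weights.

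If $G$ is bipartite, $P(G)$ consists of the vectors $x\ge0$ that sum to at most $1$ at each vertex. For every graph, the following can be done deterministically in polynomial time~\cite{edmonds,gls}:
\begin{itemize}
\item find a rational point of $P(G)$ that satisfies given rational linear constraints, or decide that there is none;
\item write a rational point of $P(G)$ as a convex combination of at most $|E|+1$ matchings.
\end{itemize}

For matchings $A$ and $A'$, the symmetric difference $A\Delta A'$ is a disjoint union of paths and even cycles. It shares no vertex with $A\cap A'$.

For $z\in\{+,-,0\}^m$, let $z^+$ and $z^-$ be the sets of positions with entry $+$ and $-$. We write $z\preceq y$ if $z^+\subseteq y^+$ and $z^-\subseteq y^-$. The only topological fact we need is the octahedral form of Tucker's lemma (see~\cite{matousek}).

\begin{lemma}[Tucker]\label{lem:tucker}
Let $\lambda:\{+,-,0\}^m\setminus\{0\}\to\{\pm1,\dots,\pm s\}$ satisfy $\lambda(-z)=-\lambda(z)$ for all $z$, and $\lambda(z)\ne-\lambda(y)$ whenever $z\preceq y$. Then $s\ge m$.
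\end{lemma}

\section{Rounding with Constant Loss per Color}\label{sec:round}

We prove the existence part of \Cref{th:round} together with the following weighted version.

\begin{theorem}\label{th:weighted}
Let $G$ be an edge-colored graph with weights in $[0,1]$, and let $x\in P(G)$. Then $G$ has a matching $M$ with $w_i(M)\ge w_i(x)-6$ for all $i$. If $G$ is bipartite, it has a matching $M$ with $w_i(M)>w_i(x)-3$ for all $i$.
\end{theorem}

Each color class can be rescaled separately. So for arbitrary nonnegative weights, every color loses at most six times the weight of its own heaviest edge.

\subsection{Proof Overview}

A fractional matching is an average of matchings. We merge these two at a time, as in~\cite{grsz}, until one is left. Two things must be arranged: the losses of a merge must be spread evenly over the colors, and they must not pile up over many merges.

\subparagraph{Halves of Paths.}
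To merge two matchings we need a matching in their symmetric difference that contains about half of every color. If the difference consists of paths, a theorem of Alishahi and Meunier~\cite{am}, which strengthens a result of~\cite{fair}, gives one that loses at most one edge of each color.

\subparagraph{Matchings from Halves.}
We write the coefficients of the average in binary and remove the digits from the least significant one upwards. This is the scheme of Lov\'asz, Spencer and Vesztergombi~\cite{lsv}. A similar iteration appears in~\cite{am}. All merges that belong to one digit are carried out \emph{jointly}, on the disjoint union of their symmetric differences. Each color then pays once per digit, and its payments form a geometric series. This proves the theorem for forests, with loss $2$.

\subparagraph{Breaking Cycles.}
Cycles have to be cut open before the path theorem applies, and there may be very many of them. In a bipartite graph we first move to a vertex of a suitable polytope, as is common in iterated rounding (cf.~\cite{lst}). There, all cycles of the support can be destroyed by deleting at most one edge of each color.

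\subparagraph{General Graphs.}
The symmetric difference of two matchings is always bipartite. So the bipartite theorem supplies the halves that are needed in a general graph, and a second pass through the binary digits completes the proof.

\subsection{Detailed Proof}

\subparagraph{Halves of Paths.}

\begin{definition}
A \emph{$\delta$-half} of an edge-colored weighted graph $H$ is a matching $S$ of $H$ with $w_i(S)\ge w_i(H)/2-\delta$ for every color $i$.
\end{definition}

For unit weights the next lemma is due to Alishahi and Meunier~\cite{am}. We give their argument, adapted to weights.

\begin{lemma}\label{lem:paths}
A disjoint union $H$ of paths has a $1$-half. If $H$ has $m$ edges and $c$ colors, a $1$-half can be found in time $m^{O(c)}$.
\end{lemma}

\begin{proof}
We may assume that all $c$ colors occur. If $m=c$, every color has one edge and the empty matching is a $1$-half. So let $m>c$. List the edges path by path, in their order along each path. Then edges that share a vertex are consecutive in the list. A vector $z\in\{+,-,0\}^m$ gives signs to some of the edges. Let $\mathrm{alt}(z)$ be the length of a longest alternating subsequence of its nonzero entries.

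Call a color $i$ \emph{full} in $z$ in the following two cases, and give it a sign.
\begin{itemize}
\item One of $w_i(z^+)$ and $w_i(z^-)$ exceeds $w_i(H)/2$. The sign of $i$ is the sign of that side.
\item Neither does, but all edges of color $i$ have a nonzero entry. The sign of $i$ is the entry of its first edge.
\end{itemize}
If $i$ is full in $z$ and $z\preceq y$, then $i$ is full in $y$ with the same sign. In $-z$ it is full with the opposite sign.

We claim that some $z$ has no full color and $\mathrm{alt}(z)\ge m-c$. Suppose not, and define $\lambda$ on nonzero vectors as follows.
\begin{itemize}
\item If $z$ has a full color, let $i$ be the largest one and put $\lambda(z)=\pm(m-c-1+i)$, with the sign of $i$.
\item Otherwise put $\lambda(z)=\pm\mathrm{alt}(z)$, with the sign of the first nonzero entry of $z$.
\end{itemize}
The absolute value lies in $[m-c,m-1]$ in the first case and in $[1,m-c-1]$ in the second. Clearly $\lambda(-z)=-\lambda(z)$.

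Let $z\preceq y$ with $|\lambda(z)|=|\lambda(y)|$. In the first case both vectors have the same largest full color, so the signs agree. In the second case $\mathrm{alt}(z)=\mathrm{alt}(y)$. If the first nonzero entries had opposite signs, the one of $y$ would precede that of $z$ and would extend a longest alternating subsequence of $z$. So the signs agree here too. \Cref{lem:tucker} now gives $m-1\ge m$, a contradiction that proves the claim.

Take $z$ as in the claim. No color is full, so every color has an edge with entry $0$, and $z$ has at most $m-c$ nonzero entries. Hence every color has exactly one such edge, and the nonzero entries alternate. In particular $z^+$ contains no two consecutive edges, so it is a matching. Moreover
\[w_i(z^+)\ge w_i(H)-w_i(z^-)-1\ge w_i(H)/2-1 .\]
The vector $z$ is determined by its $c$ zeros and its first sign, so it suffices to try $2m^c$ candidates.
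\end{proof}

\subparagraph{Matchings from Halves.}

\begin{definition}
A \emph{difference graph} of $G$ is a vertex-disjoint union of copies of graphs $A\Delta A'$, where $A$ and $A'$ are matchings of $G$. Each edge keeps its color and its weight.
\end{definition}

\begin{lemma}\label{lem:merge}
Suppose that every difference graph of $G=(V,E)$ with at most $n(|E|+2)$ edges has a $\delta$-half. Then for every $x\in P(G)$ and $0<\varepsilon<1$ there is a matching $M$ of $G$ with
\[w_i(M)\ge w_i(x)-2\delta-\varepsilon\qquad\text{for all } i.\]
For rational $x$, finding $M$ takes $O(\log(n/\varepsilon))$ computations of such $\delta$-halves, and further time polynomial in the input length and $\log(1/\varepsilon)$.
\end{lemma}

\begin{proof}
Write $x=\sum_{j=1}^s\lambda_jM_j$ as a convex combination of $s\le|E|+1$ matchings. Let $B$ be the least integer with $sn2^{-B}\le\varepsilon$, and put $\mu_j=2^{-B}\lfloor2^B\lambda_j\rfloor$. Let $M_0$ be the empty matching and $\mu_0=1-\sum_{j\ge1}\mu_j$. Then
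\[\sum_{j=0}^s\mu_jw_i(M_j)\ge w_i(x)-\varepsilon\qquad\text{for all } i.\]

We keep lists $\mathcal L_0,\dots,\mathcal L_B$ of matchings of $G$, in which repetitions are allowed. A member of $\mathcal L_b$ has \emph{mass} $2^{-b}$. Initially $\mathcal L_b$ contains $M_j$ if the binary digit of $\mu_j$ at $2^{-b}$ is $1$. The total mass is $1$, and it will stay $1$. Define
\[\Phi_i=\sum_{b=0}^B2^{-b}\sum_{A\in\mathcal L_b}w_i(A).\]
Initially $\Phi_i\ge w_i(x)-\varepsilon$.

For $b=B,B-1,\dots,1$ we empty $\mathcal L_b$ as follows. All lists of larger index are already empty, and the masses in the lists of smaller index are multiples of $2^{1-b}$. So $|\mathcal L_b|$ is even. Split $\mathcal L_b$ into pairs $(A_1,A_1'),\dots,(A_r,A_r')$. Let $H$ be the disjoint union of the graphs $A_t\Delta A_t'$, and let $S$ be a $\delta$-half of $H$. Let $S_t\subseteq A_t\Delta A_t'$ be the part of $S$ in the $t$-th copy. Then
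\[N_t=(A_t\cap A_t')\cup S_t\]
is a matching of $G$. We remove the $r$ pairs from $\mathcal L_b$ and add $N_1,\dots,N_r$ to $\mathcal L_{b-1}$. This preserves the total mass.

Each list starts with at most $s+1$ members and receives half as many as the previous list had. So no list ever has more than $2(s+1)$ members. Hence $H$ has at most $n(s+1)\le n(|E|+2)$ edges, and $S$ exists.

Since $w_i(A_t)+w_i(A_t')=2w_i(A_t\cap A_t')+w_i(A_t\Delta A_t')$, the step changes $\Phi_i$ by
\[2^{1-b}\sum_tw_i(N_t)-2^{-b}\sum_t\bigl(w_i(A_t)+w_i(A_t')\bigr)=2^{1-b}\Bigl(w_i(S)-\frac{w_i(H)}2\Bigr)\ge-2^{1-b}\delta .\]
Over all steps, $\Phi_i$ therefore decreases by at most $2\delta$. At the end only $\mathcal L_0$ is nonempty. It consists of a single matching $M$, and $w_i(M)=\Phi_i$.
\end{proof}

\begin{remark*}
A graph has only finitely many matchings, so one of them works for arbitrarily small $\varepsilon$. For existence statements we may thus take $\varepsilon=0$.
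\end{remark*}

\subparagraph{Breaking Cycles.}

\begin{lemma}\label{lem:forest}
Let $G$ be bipartite and $x\in P(G)$. There are $x'\in P(G)$ and $\eta<1$ such that the support of $x'$ is a forest and $w_i(x')\ge w_i(x)-\eta$ for all $i$. For rational $x$, both can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $I$ be the vertex-edge incidence matrix of $G$. Let $C$ be the $c\times|E|$ matrix with $C_{ie}=w(e)$ if $e\in E_i$, and $C_{ie}=0$ otherwise. Consider the polytope
\[Q=\{y\in\mathbb R^E: y\ge0,\ Iy=Ix,\ Cy=Cx\}.\]
It contains $x$, and it is contained in $P(G)$ because $G$ is bipartite. Let $y$ be a vertex of $Q$ and let $F$ be its support. The columns of $\binom IC$ indexed by $F$ are linearly independent. So there are sets $R_1$ of rows of $I$ and $R_2$ of rows of $C$ that form, with the columns $F$, a nonsingular square matrix.

The Laplace expansion of its determinant along the rows $R_2$ has a nonzero term. Hence there is $D\subseteq F$ such that both $C[R_2,D]$ and $I[R_1,F\setminus D]$ are nonsingular. Such a set is found in polynomial time by expanding along one row of $R_2$ at a time and keeping a nonzero term.

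The column of an edge in $C$ vanishes outside the row of its color, so the edges of $D$ have pairwise different colors. The columns of $I$ along an even cycle are linearly dependent, and all cycles of $G$ are even, so $F\setminus D$ is a forest. Remove from $D$ all edges that lie on no cycle of $F$. Then $F\setminus D$ is still a forest. Every remaining $e\in D$ shares a vertex with another edge of $F$, so $y_e<1$.

Let $x'$ agree with $y$ outside $D$ and vanish on $D$. Let $\eta=\max_{e\in D}y_e$, or $\eta=0$ if $D$ is empty. Each color has at most one edge in $D$, so $w_i(x')\ge w_i(y)-\eta=w_i(x)-\eta$.
\end{proof}

\subparagraph{General Graphs.}
We can now combine the three lemmas, first for bipartite graphs and then for all graphs.

\begin{proof}[Proof of \Cref{th:round,th:weighted}]
Let $G$ be bipartite. Take $x'$ and $\eta$ from \Cref{lem:forest}, and let $T$ be the forest that supports $x'$. Then $x'\in P(T)$. Every difference graph of $T$ is a disjoint union of paths, so it has a $1$-half by \Cref{lem:paths}. \Cref{lem:merge}, applied to $T$ with $\delta=1$ and $\varepsilon=(1-\eta)/2$, gives a matching $M$ with
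\[w_i(M)\ge w_i(x)-\eta-2-\varepsilon>w_i(x)-3 .\]
For rational $x$ the number $\eta$ has polynomial encoding length. So we call \Cref{lem:paths} polynomially often, each time on a graph with $O(n^3)$ edges. This proves all claims on bipartite graphs.

Now let $G$ be arbitrary and let $H$ be a difference graph of $G$. Then $H$ is bipartite and has maximum degree at most $2$, so the vector with all entries $1/2$ lies in $P(H)$. By the bipartite case, $H$ has a matching $S$ with
\[w_i(S)>w_i(H)/2-3\qquad\text{for all } i.\]
Thus $S$ is a $3$-half. With unit weights, $w_i(S)-w_i(H)/2$ is a multiple of $1/2$, so $S$ is even a $5/2$-half. \Cref{lem:merge} and the remark after it give the losses $6$ and $5$, respectively.

For the algorithm, let $N$ be a common denominator of the numbers $x(E_i)$ and take $\varepsilon=1/(2N)$. Both $|M\cap E_i|$ and $x(E_i)-5$ are multiples of $1/N$. So $|M\cap E_i|\ge x(E_i)-5-\varepsilon$ implies $|M\cap E_i|\ge x(E_i)-5$. There are polynomially many calls to the bipartite algorithm, each on a graph with $O(n^3)$ edges, and each takes time $n^{O(c)}$.
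\end{proof}

\begin{proof}[Proof of \Cref{th:almost}]
Look for $x\in P(G)$ with $x(E_i)=k_i$ for all $i$. If there is none, no exact matching exists. Otherwise \Cref{th:round} yields a matching with at least $k_i-5$ edges of color $i$. In the bipartite case it has more than $k_i-3$, hence at least $k_i-2$. Delete the surplus edges.
\end{proof}

\begin{proof}[Proof of \Cref{cor:fair}]
In (a), the vector with all entries $1/\Delta$ lies in $P(G)$. An integer greater than $|E_i|/\Delta-3$ is at least $\lfloor|E_i|/\Delta\rfloor-2$. Every matching of $K_{q,q}$ extends to a PM.

In (b), the vector with all entries $1/(2q-1)$ is the average of all PMs. Round it by \Cref{th:round} and extend the result to a PM $M$. The numbers $|M\cap E_i|-|E_i|/(2q-1)$ are at least $-5$ and sum to zero. So their absolute values sum to at most $10c$.
\end{proof}

\section{Unbounded Number of Colors}\label{sec:poly}

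The only step of \Cref{sec:round} that is not polynomial in $c$ is the search in \Cref{lem:paths}. Finding the splitting used there is \textbf{PPA}-complete~\cite{haviv}. We now compute somewhat worse halves without topology. The method alternates between cutting and linear algebra, like the necklace splitting algorithm of Alon and Graur~\cite{ag}. In addition, we must spread the cuts evenly over the colors.

\begin{lemma}\label{lem:polyhalf}
Let $H$ be a disjoint union of paths and even cycles with $m\ge1$ edges, $c$ colors and unit weights. A $\delta$-half of $H$ with $\delta=O(\log 2m\cdot\log 2c)$ can be found deterministically in polynomial time.
\end{lemma}

\begin{proof}
Split $E(H)$ into two matchings $A$ and $A'$. We maintain a set $D$ of discarded edges, initially empty. A \emph{piece} is a component of $H-D$ with at least one edge. Every piece $P$ has a value $\theta_P\in[0,1]$, initially $1/2$. These values define a fractional matching $x$, which equals $\theta_P$ on $P\cap A$, equals $1-\theta_P$ on $P\cap A'$, and vanishes on $D$.

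A piece is \emph{open} if $0<\theta_P<1$. Let $f_i$ be the number of edges of color $i$ in open pieces. Color $i$ is \emph{active} if $f_i>0$, and $a$ denotes the number of active colors. As long as $a>0$ we perform a round consisting of two steps. In the description of a round, $f_i$ and $a$ keep the values they had at its start.

\emph{Cutting.} Give each edge of color $i$ in an open piece the length $1/f_i$. Every active color then has total length $1$. Lay these edges out as consecutive intervals covering $[0,a]$, piece by piece, in their order along each piece. Divide $[0,a]$ into $8a$ \emph{windows} of length $1/8$. Say that an edge \emph{meets} a window if their intersection has positive length.

Any $t$ windows have total length $t/8$, so they are met by edges of at least $t/8$ colors. By Hall's theorem we can choose for every window an edge that meets it, such that every color is chosen for at most $8$ windows. Add the chosen edges to $D$. The new pieces inherit their values from the pieces that contained them. Each $x(E_i)$ decreases by at most $8$.

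A run of consecutive edges in the layout that were not chosen contains no whole window, so its length is less than $1/4$. Every open piece now consists of one such run, or of two if it comes from a cycle. Hence its length is less than $1/2$.

\emph{Linear algebra.} The numbers $x(E_i)$ are affine functions of the values of the open pieces, and only $a$ of these functions can be nonconstant. Consider the polytope of all choices of these values in $[0,1]$ that leave every $x(E_i)$ unchanged, and move to one of its vertices. Afterwards at most $a$ pieces are open.

Let $f_i'$ be the value of $f_i$ after the round. The pieces that are still open have total length at most $a/2$, that is,
\[\sum_{i\text{ active}}\frac{f_i'}{f_i}\le\frac a2 .\]
Let $h(f)=1+\frac12+\dots+\frac1f$, with $h(0)=0$, and let $\Psi=\sum_ih(f_i)$. For an active color, $h(f_i)-h(f_i')\ge1-f_i'/f_i$. So the round decreases $\Psi$ by at least $a/2$. Since $\Psi\le a\,h(m)$, this decrease is at least $\Psi/(2h(m))$, and it is also at least $1/2$.

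Initially $\Psi\le c\,h(m)$. After $\lceil2h(m)\ln c\rceil$ rounds we have $\Psi\le h(m)$, and after at most $\lceil2h(m)\rceil$ more rounds $\Psi=0$. Then no piece is open and $x$ is a matching. It started with $x(E_i)=w_i(H)/2$ and lost at most $8$ per color and round, which gives the bound on $\delta$.

In each round, the common denominator of the values is multiplied by a determinant of order at most $a\le m$ with integer entries of absolute value at most $m$. So all numbers have polynomial length.
\end{proof}

\begin{proof}[Proof of \Cref{th:poly}]
Look for $x\in P(G)$ with $x(E_i)=k_i$ for all $i$, and report that no exact matching exists if there is none. Otherwise apply \Cref{lem:merge} with $\varepsilon=1/2$. The difference graphs that arise have $O(n^3)$ edges, so \Cref{lem:polyhalf} provides $\delta$-halves with $\delta=O(\log n\cdot\log2c)$ in polynomial time. Finally, delete the surplus edges.
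\end{proof}

\section{Bounded Independence Number Graphs}\label{sec:alpha}

As in~\cite{es}, the \emph{bipartite independence number} of a bipartite graph is the largest $\beta$ such that some independent set has $\beta$ vertices on each side. We show that when $\alpha$ or $\beta$ is small, every matching is close to a perfect one. The exchange in the proof is a \emph{skip} in the sense of~\cite{es}. We need no control over its colors, and this lets us avoid Ramsey's theorem.

\begin{lemma}\label{lem:complete}
Let $G$ be a graph that has a PM, and let $M$ be a matching of $G$. In polynomial time one can find a PM that contains all but at most $2\alpha^3$ edges of $M$, where $\alpha$ is the independence number of $G$. If $G$ is bipartite with bipartite independence number $\beta$, this PM contains all but at most $2\beta^2$ edges of $M$.
\end{lemma}

\begin{proof}
We may assume that $M$ is maximal, so that its uncovered vertices are independent. Compute a PM $M'$ that maximizes $|M\cap M'|$. By this choice $M\Delta M'$ contains no cycle. It consists of paths whose two ends are not covered by $M$. There are at most $\alpha/2$ such paths. In the bipartite case there are at most $\beta$, since each path has one end on either side.

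Let $u_1v_1u_2v_2\dots u_Lv_L$ be one of the paths, with $u_tv_t\in M'$ and $v_tu_{t+1}\in M$. It contains $L-1$ edges of $M$.

Suppose that $L\ge(\alpha+1)^2$. Split the first $(\alpha+1)^2$ indices into $\alpha+1$ consecutive blocks of size $\alpha+1$. In every block $s$ there are indices $p_s<q_s$ such that $v_{p_s}v_{q_s}$ is an edge. Two of the $\alpha+1$ vertices $u_{q_s}$ are adjacent, say $u_{q_s}$ and $u_{q_t}$ with $s<t$. Put $i=q_s$, $p=p_t$ and $j=q_t$. Then $i<p<j$, and both $u_iu_j$ and $v_pv_j$ are edges. In $M'$, replace
\[u_iv_i,\dots,u_pv_p,\ u_jv_j\qquad\text{by}\qquad u_iu_j,\ v_pv_j,\ v_iu_{i+1},\dots,v_{p-1}u_p .\]
The two sets of edges cover the same vertices, so the result is a PM. It shares at least $p-i\ge1$ more edges with $M$, a contradiction. Hence $|M\setminus M'|\le\frac\alpha2(\alpha+1)^2\le2\alpha^3$.

Now let $G$ be bipartite, and suppose that $L\ge2\beta+2$. The vertices $u_1,\dots,u_{\beta+1}$ lie on one side and $v_{\beta+2},\dots,v_{2\beta+2}$ on the other. So there is an edge $u_iv_j$ with $i<j$. Replacing $u_iv_i,\dots,u_jv_j$ by $u_iv_j,v_iu_{i+1},\dots,v_{j-1}u_j$ again contradicts the choice of $M'$. Hence $L-1\le2\beta$ and $|M\setminus M'|\le2\beta^2$.
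\end{proof}

\begin{proof}[Proof of \Cref{th:alpha}]
The instance has an exact matching with $n/2$ edges, so $G$ has a PM. Apply \Cref{lem:complete} to the matching returned by \Cref{th:almost}, and let $d_i$ be the number of its edges of color $i$ that are dropped.
\end{proof}

\section{Smaller Losses}\label{sec:limits}

We first bound the best possible constant in \Cref{th:round} from below, using a standard example from the study of rainbow matchings.

\begin{proposition}\label{prop:example}
For every $\gamma<2$ there are an edge-colored bipartite graph $G$ and a point $x\in P(G)$ such that every matching $M$ has $|M\cap E_i|<x(E_i)-\gamma$ for some color $i$.
\end{proposition}

\begin{proof}
Take $q$ disjoint $4$-cycles, where $2-2/q>\gamma$. In the $j$-th cycle, give two opposite edges the color $j$ and the other two the color $0$. Let $x$ be $1/q$ on the edges of color $0$ and $1-1/q$ on all others. Then $x(E_0)=2$ and $x(E_j)=2-2/q$ for $j\ge1$. A matching that has an edge of color $0$ in the $j$-th cycle has no edge of color $j$. So every matching misses some color entirely.
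\end{proof}

This example limits only those algorithms that round a fractional matching. The next statement applies to all algorithms. Define the \emph{total loss} of a matching $M$ as $\sum_i\max(k_i-|M\cap E_i|,0)$. \Cref{th:almost} achieves total loss at most $5c$.

\begin{theorem}\label{th:reduction}
Fix $c\ge2$. Suppose that a deterministic polynomial-time algorithm finds a matching of total loss less than $\lfloor c/2\rfloor$ in every `Yes' instance of $c$-EM. Then EM is in \textbf{P}.
\end{theorem}

\begin{proof}
Let $(G,k)$ be an instance of EM, where we may assume that $n$ is even and $0\le k\le n/2$. Take $\lfloor c/2\rfloor$ disjoint copies of $G$. In the $j$-th copy, rename red to $2j-1$ and blue to $2j$, with targets $k$ and $n/2-k$. If $c$ is odd, the last color is unused and has target $0$. Run the algorithm for its polynomial time bound, and accept if its output restricts to a PM with $k$ red edges on some copy.

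If $(G,k)$ is a `No' instance, we never accept. If it is a `Yes' instance, so is the new one, and on some copy the output has no loss. There it has at least $k$ red and at least $n/2-k$ blue edges. So it is a PM of that copy with exactly $k$ red edges.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conc}

We have shown that the linear programming relaxation of Exact Matching is accurate up to a constant number of edges in each color, for all graphs and any number of colors. For each fixed number of colors this gives a deterministic polynomial-time algorithm. Its total loss can be improved by more than a constant factor only by derandomizing EM.

Several questions remain. The best constant for bipartite graphs in \Cref{th:round} lies between $2$ and $3$. A strict bound of $2$ would prove \Cref{conj:fair} in full. Our proof gives a loss of at most $2$ on forests, and the remaining unit is spent in \Cref{lem:forest}. We also do not know whether general graphs need a larger constant than bipartite ones, whether a constant loss per color can be reached in time polynomial in $c$, or whether \Cref{th:round} extends to the common independent sets of two matroids. The main open problem is still to remove the loss altogether for two colors, that is, to decide whether EM is in \textbf{P}.

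\end{document}
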